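\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ucov}[1]{\widetilde{#1}}
\DeclareMathOperator{\id}{id}

\title[The uniform boundary condition without tilings]
      {The uniform boundary condition\\ without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fauser and L\"oh proved stable integral and parametrised versions of
  the uniform boundary condition for aspherical spaces with amenable
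  fundamental group, using three different tiling theorems of Rokhlin
  type. We derive all of these versions from one elementary lemma,
  which rounds a F\o lner average to an integral chain map by means of
  a random permutation of a finite set. No tiling theorem is needed.
  The argument also extends their parametrised uniform boundary
  condition from tori to all aspherical spaces with amenable
  fundamental group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A normed chain complex satisfies the \emph{uniform boundary condition}
(UBC) in degree~$n$ if every $n$-boundary bounds a chain whose norm is
at most a fixed multiple of its own. Matsumoto and Morita introduced
this condition and deduced from the vanishing of bounded cohomology
that it holds for real singular chains on spaces with amenable
fundamental group~\cite{mm}. For aspherical spaces, Fauser and L\"oh
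gave a proof on the level of chains and refined it to stable integral
and parametrised chains~\cite{fl}, where this duality argument is not
available.

The purpose of this article is to give one short proof of all these
refinements. Throughout, \emph{aspherical} spaces are path-connected
and locally path-connected and have a contractible universal covering.
The model for the argument is the rational
case~\cite[Proposition~1.1]{fl}:

\begin{prop}[rational UBC]\label{prop:Q}
  Let $M$ be aspherical with amenable fundamental group, let
  $n \in \N$, and let $\varepsilon > 0$. Then every
  boundary~$c \in C_n(M;\Q)$ has a filling~$b \in C_{n+1}(M;\Q)$ with
  $|b|_1 \leq (1+\varepsilon) \cdot |c|_1$.
\end{prop}

Starting from an arbitrary filling of~$c$, we proceed as follows:
\begin{enumerate}
\item Lift the filling to the universal covering. The boundary of the
  lift is a lift of~$c$ plus finitely many error terms~$s \cdot v - v$,
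  where $s$ is a deck transformation.
\item Make the error terms small by averaging over a F\o lner set~$F$.
\item Cone off the boundary of the averaged chain and project to~$M$.
\end{enumerate}
Only the second step depends on the coefficients. If these are
integer-valued functions on a probability space~$X$, we cannot divide
by~$|F|$. Instead, we translate the part of the chain over~$x \in X$
by a \emph{single} element of~$F$: the element~$\gamma$ for which
$\gamma \cdot x$ comes first in a random order. This choice is almost
equivariant, because two finite sets that nearly coincide are likely
to have the same first element. We obtain:

\begin{thm}[stable integral UBC]\label{thm:stable}
  Let $M$ be aspherical with countable amenable residually finite
  fundamental group~$\Gamma$. Let $(\Gamma_k)_{k \in \N}$ be any
  descending sequence of finite index normal subgroups of~$\Gamma$
  with trivial intersection, and let $M_k \to M$ be the associated
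  regular coverings, of degree~$d_k = [\Gamma : \Gamma_k]$. Let
  $n \in \N$, let $c \in C_n(M;\Z)$ be a boundary, and let
  $\varepsilon > 0$. Then for all large enough~$k$ there is
  a~$b_k \in C_{n+1}(M_k;\Z)$ with
  \[ \partial b_k = c_k
     \quad\text{and}\quad
     |b_k|_1 \leq d_k \cdot (1+\varepsilon) \cdot |c|_1.
  \]
  Here, $c_k$ is the \emph{full lift} of~$c$, obtained by replacing
  each simplex by the sum of its $d_k$~lifts to~$M_k$.
\end{thm}

This contains~\cite[Theorem~1.2]{fl}, which asserts such a bound along
some sequence of regular coverings, depending on~$c$, whose degrees tend
to infinity. Indeed, a sequence~$(\Gamma_k)_{k \in \N}$ as above always
exists, and $d_k \to \infty$ if $\Gamma$ is infinite. (If $\Gamma$ is
finite, unbounded degrees require disconnected coverings, and one takes
disjoint unions of copies of the universal covering.)

\begin{thm}[parametrised UBC]\label{thm:par}
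  Let $M$ be aspherical with amenable fundamental group~$\Gamma$, let
  $\alpha$ be an essentially free standard $\Gamma$-space, let
  $n \in \N$, and let $\varepsilon > 0$. Then for every
  boundary~$c \in C_n(M;\alpha)$ there is a~$b \in C_{n+1}(M;\alpha)$
  with
  \[ \partial b = c
     \quad\text{and}\quad
     |b|_1 \leq (1+\varepsilon) \cdot |c|_1.
  \]
\end{thm}

The remaining two theorems of Fauser and L\"oh are special cases. The
parametrised UBC for tori~\cite[Theorem~1.3]{fl} is the
case~$M = (S^1)^d$. The mixed UBC~\cite[Theorem~1.4]{fl} is the case
in which $c$ is a boundary in the isometrically embedded
subcomplex~$C_*(M;\Z) \subset C_*(M;\alpha)$. We have not found the
general statement of Theorem~\ref{thm:par} in the literature.

The scheme of lifting, coning, and projecting is due to Frigerio,
L\"oh, Pagliantini, and Sauer~\cite[Section~6]{flps} and to Fauser and
L\"oh~\cite{fl}, whose proofs also yield the constant~$1+\varepsilon$.
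In~\cite{fl}, a combinatorial lifting lemma is followed by three separate
arguments. These rest on Weiss' tilings of residually finite amenable
groups~\cite{weiss}, on the Rokhlin lemma for~$\Z^d$~\cite{conze}, and
on the Ornstein--Weiss theorem~\cite{ow}, respectively. Here, the lifting
lemma is replaced by the definition of coinvariants, and the three
tiling theorems, together with the correction terms for the untiled
part, are replaced by Lemma~\ref{lem:rounding}. About amenable groups,
we use nothing but the F\o lner criterion.

Both replacements have precedents. L\"oh uses error terms of the
form~$s \cdot v - v$ to estimate averages of real
chains~\cite[Section~3]{loeh}. Comparing finite sets through their first
elements in a random order is Broder's min-wise
hashing~\cite{broder,bcfm}. Elek and Tim\'ar apply this very device, with
randomly permuted Borel colourings, to partition amenable Borel
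graphs~\cite[proof of Lemma~2.2]{et}. Our contribution is the
observation that it turns F\o lner averages into integral chain maps,
and that nothing more is needed for the theorems above.

\subsection*{Applications}

The parametrised UBC is a tool for estimating integral foliated
simplicial volume, for instance in the presence of
$S^1$-actions~\cite{fauser} or of glueings along
tori~\cite[Section~10]{fl}. Theorem~\ref{thm:par} makes it available for
all aspherical boundaries with amenable fundamental group. Its proof
also recovers the vanishing theorem of~\cite{flps} for aspherical
manifolds with amenable fundamental group, without the Rokhlin lemma.

\subsection*{Organisation of this article}

Section~\ref{sec:norms} fixes notation. The two lemmas are proved in
Section~\ref{sec:lemmas}. From them, we deduce
Proposition~\ref{prop:Q}, Theorem~\ref{thm:stable}, and
Theorem~\ref{thm:par} in Sections~\ref{sec:Q}, \ref{sec:stable},
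and~\ref{sec:par}. The applications are discussed in
Section~\ref{sec:app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normed chain complexes}\label{sec:norms}

From now on, $M$ is an aspherical space with universal
covering~$\ucov M$ and fundamental group~$\Gamma$.

\subsection{The twisted $\ell^1$-norm}

Let $A$ be a normed abelian group with an isometric right
$\Gamma$-action. We consider the chain complexes
\[ V_* := A \otimes_\Z C_*(\ucov M;\Z)
   \quad\text{and}\quad
   C_*(M;A) := A \otimes_{\Z\Gamma} C_*(\ucov M;\Z).
\]
Both are normed by $|\sum_i a_i \otimes \sigma_i|_1 := \sum_i |a_i|$.
For~$V_*$, the singular simplices~$\sigma_i$ in this formula must be
distinct; for~$C_*(M;A)$, they must lie in distinct $\Gamma$-orbits.
If $A$ is~$\Z$ or~$\Q$ with the trivial action, then $C_*(M;A)$ is the
singular chain complex of~$M$ with its usual $\ell^1$-norm.

The group~$\Gamma$ acts on~$V_*$ by the isometric chain maps
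$\gamma \cdot (a \otimes \sigma) := a \gamma^{-1} \otimes \gamma\sigma$.
Let $p \colon V_* \to C_*(M;A)$ be the projection. By the definition of
the norms, $p$ does not increase norms and every chain has a $p$-lift of
the same norm. By the definition of~$\otimes_{\Z\Gamma}$, the kernel
of~$p$ consists of the finite sums of elements~$s \cdot v - v$ with
$s \in \Gamma$ and~$v \in V_*$.

\subsection{The parametrised $\ell^1$-norm}

A \emph{standard $\Gamma$-space}~$\alpha$ is a measure preserving Borel
action of~$\Gamma$ on a standard Borel probability space~$(X,\mu)$. It
is \emph{essentially free} if the fixed set of each~$\gamma \neq 1$ is
a null set. We equip $A := L^\infty(X;\Z)$ with the
norm~$\int_X |f| \,d\mu$ and the action
$(f\gamma)(x) := f(\gamma x)$, and put $C_*(M;\alpha) := C_*(M;A)$.

In this case, the elements of~$V_n$ are the measurable
maps~$v \colon X \to C_n(\ucov M;\Z)$ with finite image, up to null
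sets. The boundary operator acts pointwise, and
\[ |v|_1 = \int_X |v(x)|_1 \,d\mu(x),
   \qquad
   (\gamma \cdot v)(x) = \gamma \cdot v(\gamma^{-1} x).
\]
The constant maps form an isometric $\Gamma$-equivariant copy
of~$C_*(\ucov M;\Z)$ in~$V_*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The filling lemma and the rounding lemma}\label{sec:lemmas}

\subsection{Lifts and F\o lner sets}

Let $n \in \N$, let $b \in C_{n+1}(M;A)$, and let $c := \partial b$. We
choose $p$-lifts~$\ucov b$ of~$b$ and $\ucov c$ of~$c$ with
$|\ucov c|_1 = |c|_1$. As $\partial \ucov b - \ucov c$ lies in the
kernel of~$p$, there are $s_1, \dots, s_m \in \Gamma$ and
$v_1, \dots, v_m \in V_n$ with
\begin{equation}\label{eq:lift}
  \partial \ucov b = \ucov c + \sum_{j=1}^m (s_j \cdot v_j - v_j).
\end{equation}
We call this a \emph{lifting equation for~$b$}. The \emph{defect} of a
non-empty finite set~$F \subset \Gamma$ with respect to this equation is
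\[ e(F) := \sum_{j=1}^m \frac{|F s_j \sd F|}{|F|} \cdot |v_j|_1.
\]
The F\o lner criterion~\cite{folner} states: If $\Gamma$ is amenable,
$S \subset \Gamma$ is finite, and $\eta > 0$, then there is a
non-empty finite~$F \subset \Gamma$ with $|Fs \sd F| \leq \eta \cdot |F|$
for all~$s \in S$. Hence, \emph{if $\Gamma$ is amenable, there are
sets of arbitrarily small defect.}

\subsection{The filling lemma}

\begin{defi}[averaging map]
  A chain map~$T \colon V_* \to V_*$ is an \emph{averaging map} if
  $p \circ T = p$ and $|Tv|_1 \leq |v|_1$ for all~$v \in V_*$.
\end{defi}

\begin{lem}[filling lemma]\label{lem:filling}
  Given a lifting equation~\eqref{eq:lift} for~$b$ and an averaging
  map~$T$, there is a chain~$b' \in b + \partial C_{n+2}(M;A)$ with
  \[ |b'|_1 \leq |c|_1 + \sum_{j=1}^m \bigl|T(s_j \cdot v_j - v_j)\bigr|_1.
  \]
  In particular, $\partial b' = c$.
\end{lem}
\begin{proof}
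  We use the standard cone operator. Let
  $H \colon \ucov M \times [0,1] \to \ucov M$ be a homotopy from the
  identity to a constant map. For a singular $k$-simplex~$\sigma$, the
  formula
  \[ h\sigma \bigl(t, (1-t) \cdot u\bigr) := H\bigl(\sigma(u), t\bigr)
     \qquad (t \in [0,1],\ u \in \Delta^k)
  \]
  defines a singular $(k+1)$-simplex~$h\sigma$. Its $0$-th face
  is~$\sigma$; if $k \geq 1$, its $(i+1)$-st face is the image under~$h$
  of the $i$-th face of~$\sigma$. Thus, the induced
  map~$h \colon V_* \to V_{*+1}$ does not increase norms and satisfies
  $\partial h + h \partial = \id$ in positive degrees. We set
  \[ b' := p h \partial T \ucov b
         = p T \ucov b - p \partial h T \ucov b
         = b - \partial (p h T \ucov b).
  \]
  Then $|b'|_1 \leq |\partial T \ucov b|_1 = |T \partial \ucov b|_1$.
  Inserting~\eqref{eq:lift} and using $|T \ucov c|_1 \leq |c|_1$ gives
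  the claim.
\end{proof}

\subsection{The rounding lemma}

The next lemma supplies averaging maps with integral coefficients.

\begin{lem}[rounding lemma]\label{lem:rounding}
  Let $(X,\mu)$ be a standard $\Gamma$-space, let $A = L^\infty(X;\Z)$,
  and fix a lifting equation~\eqref{eq:lift}. Let $F \subset \Gamma$ be
  non-empty and finite, and suppose that for almost all~$x \in X$ the
  map~$\gamma \mapsto \gamma x$ is injective on
  \[ E := F \cup F s_1 \cup \dots \cup F s_m.
  \]
  Then for every~$\delta > 0$ there is an averaging map~$T$ with
  \[ \sum_{j=1}^m \bigl|T(s_j \cdot v_j - v_j)\bigr|_1
     \leq 2 \cdot e(F) + \delta.
  \]
\end{lem}
\begin{proof}
  \emph{Piecewise translations.} For a measurable
  map~$\rho \colon X \to \Gamma$ with finite image, we define
  \[ T_\rho v := \sum_{\gamma \in \Gamma}
                 \gamma \cdot (\chi_{\{\rho = \gamma\}} \cdot v).
  \]
  This is an averaging map, because the sets~$\{\rho = \gamma\}$
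  partition~$X$ and each~$\gamma$ acts by an isometric chain map with
  $p \circ \gamma = p$. For~$s \in \Gamma$, let
  $\rho^s(x) := \rho(sx) \cdot s$. Then
  \[ \chi_{\{\rho = \gamma\}} \cdot (s \cdot v)
     = s \cdot (\chi_{\{\rho^s = \gamma s\}} \cdot v),
  \]
  and so $T_\rho(s \cdot v) = T_{\rho^s} v$. Since $T_{\rho^s}$ and
  $T_\rho$ agree on chains supported in~$\{\rho^s = \rho\}$ and do not
  increase norms, we obtain
  \begin{equation}\label{eq:disagree}
    \bigl|T_\rho(s \cdot v - v)\bigr|_1
    \leq 2 \int_{\{\rho^s \neq \rho\}} |v(x)|_1 \,d\mu(x).
  \end{equation}

  \emph{A finite colouring.} Being standard Borel, $X$ admits a Borel
  injection~$\iota \colon X \to [0,1)$ \cite[Theorem~15.6]{kechris}.
  For~$N \in \N_{>0}$, we colour~$x \in X$ by
  $\kappa(x) := \lfloor N \cdot \iota(x) \rfloor \in \{0,\dots,N-1\}$.
  Let $B$ be the set of all~$x$ for which
  $\gamma \mapsto \kappa(\gamma x)$ is not injective on~$E$. By
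  hypothesis, almost every~$x$ lies outside of~$B$ once $N$ is large
  enough. By dominated convergence, we can therefore fix~$N$ such that
  \[ 2 \sum_{j=1}^m \int_B |v_j(x)|_1 \,d\mu(x) \leq \delta.
  \]

  \emph{A random order.} Let $\omega$ be a uniformly random permutation
  of the $N$~colours. Let $\rho(x)$ be the element~$\gamma \in F$ that
  minimises~$\omega(\kappa(\gamma x))$, with ties broken by a fixed
  order on~$F$. For each~$\omega$, this defines a measurable
  map~$\rho \colon X \to F$.

  Let $x \in X \setminus B$ and $s \in \{s_1,\dots,s_m\}$. The function
  $\gamma \mapsto \omega(\kappa(\gamma x))$ is injective
  on~$F \cup Fs$. Its minimiser on~$F$ is~$\rho(x)$, and its minimiser
  on~$Fs$ is~$\rho(sx) \cdot s = \rho^s(x)$. These two elements agree
  whenever its minimiser on~$F \cup Fs$ lies in~$F \cap Fs$. By
  symmetry, the minimiser on~$F \cup Fs$ is uniformly distributed
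  on~$F \cup Fs$. Hence,
  \[ \mathbb{P}\bigl(\rho^s(x) \neq \rho(x)\bigr)
     \leq \frac{|Fs \sd F|}{|F \cup Fs|}
     \leq \frac{|Fs \sd F|}{|F|}.
  \]
  For~$x \in B$, we bound this probability by~$1$. Averaging
  \eqref{eq:disagree} over the $N!$~permutations now yields
  \[ \mathbb{E} \sum_{j=1}^m \bigl|T_\rho(s_j \cdot v_j - v_j)\bigr|_1
     \leq 2 \cdot e(F) + \delta.
  \]
  So for at least one~$\omega$, the map~$T := T_\rho$ is as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational UBC for amenable groups}\label{sec:Q}

In this and the next two sections, we may assume $c \neq 0$. It then
suffices to prove the estimates with $|c|_1 + \varepsilon$ in place
of~$(1+\varepsilon) \cdot |c|_1$, for all~$\varepsilon > 0$.

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
  Let $A = \Q$. We take a lifting equation for some filling of~$c$ and a
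  set~$F$ with~$e(F) \leq \varepsilon$. Then
  $Tv := |F|^{-1} \cdot \sum_{\gamma \in F} \gamma \cdot v$ is an
  averaging map. In~$T(s \cdot v - v)$, the summands indexed
  by~$Fs \cap F$ cancel, whence
  $\sum_j |T(s_j \cdot v_j - v_j)|_1 \leq e(F)$.
  Lemma~\ref{lem:filling} gives a filling of~$c$ of norm at
  most~$|c|_1 + \varepsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable integral UBC for amenable groups}\label{sec:stable}

We apply the rounding lemma to the finite quotients of~$\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  \emph{Lifting step.} We take a lifting equation
  in~$C_*(\ucov M;\Z)$ for some integral filling of~$c$ and a set~$F$
  with~$e(F) \leq \varepsilon/3$. Let $E := F \cup \bigcup_j F s_j$.
  These choices do not depend on~$k$. For all large~$k$, the finite
  set~$E^{-1} E$ meets~$\Gamma_k$ only in~$1$; we fix such a~$k$.

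  \emph{Filling step.} Let $\alpha_k$ be the translation action
  on~$X := \Gamma/\Gamma_k$, with the uniform probability measure. As
  $\Gamma_k$ is normal, $\gamma \mapsto \gamma x$ is injective on~$E$
  for every~$x \in X$. Viewing chains as constant maps on~$X$, we obtain
  a lifting equation over~$L^\infty(X;\Z)$ for which $F$ has the same
  defect. Lemma~\ref{lem:rounding} with~$\delta = \varepsilon/3$ and
  Lemma~\ref{lem:filling} give a chain~$b' \in C_{n+1}(M;\alpha_k)$ with
  $\partial b' = c$ and $|b'|_1 \leq |c|_1 + \varepsilon$.

  \emph{Quotient step.} Let
  $q \colon \ucov M \to \Gamma_k \backslash \ucov M = M_k$ be the
  projection. The assignment
  \[ \chi_{\{\gamma \Gamma_k\}} \otimes \sigma
     \longmapsto q \circ (\gamma^{-1} \sigma)
  \]
  depends only on the coset~$\gamma\Gamma_k$, commutes with~$\partial$,
  and is $\Gamma$-invariant. So it induces a chain
  map~$\Phi \colon C_*(M;\alpha_k) \to C_*(M_k;\Z)$. Points of~$X$ have
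  mass~$1/d_k$, and so $\Phi$ has norm at most~$d_k$. Summing over all
  cosets shows that $\Phi(1 \otimes \sigma)$ is the sum of the
  $d_k$~lifts of the image of~$\sigma$ in~$M$; thus, $\Phi(c) = c_k$.
  Therefore, $b_k := \Phi(b')$ satisfies $\partial b_k = c_k$ and
  $|b_k|_1 \leq d_k \cdot (|c|_1 + \varepsilon)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametrised UBC for amenable groups}\label{sec:par}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
  Let $b \in C_{n+1}(M;\alpha)$ be any chain and let $c = \partial b$.
  We take a lifting equation for~$b$ and a set~$F$
  with~$e(F) \leq \varepsilon/3$. Because $\alpha$ is essentially free,
  the injectivity hypothesis of Lemma~\ref{lem:rounding} holds.
  Applying that lemma with~$\delta = \varepsilon/3$ and then
  Lemma~\ref{lem:filling}, we find a chain~$b'$ with
  \begin{equation}\label{eq:final}
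    b' \in b + \partial C_{n+2}(M;\alpha)
    \quad\text{and}\quad
    |b'|_1 \leq |\partial b|_1 + \varepsilon.
  \end{equation}
  This is a filling of~$c$ of the required size.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: integral foliated simplicial volume}\label{sec:app}

The proof of~\eqref{eq:final} did not use that $\partial b \neq 0$.
For cycles, it has the following consequence:

\begin{cor}[vanishing of the parametrised semi-norm]
  In the situation of Theorem~\ref{thm:par}, every class
  in~$H_{n+1}(M;\alpha)$ is represented by cycles of arbitrarily small
  norm.
\end{cor}
\begin{proof}
  Apply~\eqref{eq:final} to a cycle~$b$ in the given class.
\end{proof}

For the fundamental class of an oriented closed aspherical manifold of
positive dimension with amenable fundamental group, this is the
vanishing of the $\alpha$-parametrised, and hence of the integral
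foliated, simplicial volume. That result is due to Frigerio, L\"oh,
Pagliantini, and Sauer~\cite{flps}.

\begin{rem}[glueings]
  Fauser and L\"oh show that vanishing of parametrised simplicial
  volume passes to glueings along $\pi_1$-injective boundary
  tori~\cite[Proposition~10.3]{fl}. Their proof uses that the boundary
  is a torus only in order to invoke the parametrised UBC. By
  Theorem~\ref{thm:par}, it thus applies to every connected
  $\pi_1$-injective aspherical boundary with amenable fundamental group.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{broder}
  A.~Z.~Broder. On the resemblance and containment of documents,
  \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.

\bibitem{bcfm}
  A.~Z.~Broder, M.~Charikar, A.~M.~Frieze, M.~Mitzenmacher. Min-wise
  independent permutations, \emph{J.~Comput.\ System Sci.}~60,
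  630--659, 2000.

\bibitem{conze}
  J.-P.~Conze. Entropie d'un groupe ab\'elien de transformations,
  \emph{Z.~Wahrsch.\ Verw.\ Gebiete}~25, 11--30, 1972.

\bibitem{et}
  G.~Elek, \'A.~Tim\'ar. Uniform Borel amenability, arXiv:2408.12565.

\bibitem{fauser}
  D.~Fauser. Integral foliated simplicial volume and $S^1$-actions,
  arXiv:1704.08538.

\bibitem{fl}
  D.~Fauser, C.~L\"oh. Variations on the theme of the uniform boundary
  condition, \emph{J.~Topol.\ Anal.}~13, 147--174, 2021;
  arXiv:1703.01108.

\bibitem{folner}
  E.~F\o lner. On groups with full Banach mean value,
  \emph{Math.\ Scand.}~3, 243--254, 1955.

\bibitem{flps}
  R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer. Integral foliated
  simplicial volume of aspherical manifolds,
  \emph{Israel J.~Math.}~216, 707--751, 2016.

\bibitem{kechris}
  A.~S.~Kechris. \emph{Classical Descriptive Set Theory}, Graduate Texts
  in Mathematics~156, Springer, 1995.

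\bibitem{loeh}
  C.~L\"oh. Explicit $\ell^1$-efficient cycles and amenable normal
  subgroups, arXiv:1704.05345.

\bibitem{mm}
  S.~Matsumoto, S.~Morita. Bounded cohomology of certain groups of
  homeomorphisms, \emph{Proc.\ Amer.\ Math.\ Soc.}~94, 539--544, 1985.

\bibitem{ow}
  D.~S.~Ornstein, B.~Weiss. Entropy and isomorphism theorems for actions
  of amenable groups, \emph{J.~Analyse Math.}~48, 1--141, 1987.

\bibitem{weiss}
  B.~Weiss. Monotileable amenable groups, in \emph{Topology, Ergodic
  Theory, Real Algebraic Geometry}, Amer.\ Math.\ Soc.\ Transl.\
  Ser.~2, 202, 257--262, 2001.

\end{thebibliography}

\end{document}
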